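\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\zh}{\hat{0}}
\newcommand{\oh}{\hat{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{M\"obius functions by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blass and Sagan expressed the M\"obius function of a finite lattice as a
signed count of the sets of atoms having no bounded below subset. We prove
their theorem by evaluating a single sum in two ways. The saving is small,
as their own proof is brief. It is larger for their second main theorem, the
factorization of the characteristic polynomial of an LL lattice, which we
obtain directly from the definitions. Both arguments lead to converses.
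\end{abstract}

\section{Covers by bounded below sets}\label{cov}

Whitney~\cite{whi} discovered that the sets containing a broken circuit can
be discarded from the subgraph expansion of a chromatic polynomial.
Rota~\cite{rot} carried this over to the M\"obius function of a geometric
lattice, and Sagan~\cite{sag} to a wider class of lattices. Blass and
Sagan~\cite{bs} then found a version valid in every finite lattice, with
bounded below sets playing the part of broken circuits. They proved it with a
sign-reversing involution. Later Dohmen and Trinks~\cite{dt} derived it from
Rota's Crosscut Theorem and an abstract broken circuit theorem.

In this section we prove the Blass--Sagan theorem by a double count. The idea
is that a signed count of the sets which \emph{avoid} the bounded below sets
is also a signed count of the ways to \emph{cover} a set of atoms by them,
and there are no such covers. Section~\ref{lm} gives an independent proof of
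the other main theorem of~\cite{bs}, which extends Stanley's factorization
theorem~\cite{sta}. In Section~\ref{ff} we determine which families can
replace the bounded below sets, and we close with some comments and a
question. None of the proofs relies on a cited result.

Let $L$ be a finite lattice with least element $\zh$ and greatest element
$\oh$. Its M\"obius function is determined by the equations
\begin{equation}\label{mu}
\sum_{y\le x}\mu(y)=\delta_{\zh x}\qquad(x\in L).
\end{equation}
Write $A$ for the set of atoms of $L$ and $A(x)$ for the set of atoms
$a\le x$. So $A(x)$ is empty just when $x=\zh$, and a set $B\subseteq A$
satisfies $\bigvee B\le x$ just when $B\subseteq A(x)$. Our only tool is the
binomial theorem, in the form
\begin{equation}\label{bin}
\sum_{U\subseteq W\subseteq V}(-1)^{|W|}=0
\quad\text{for finite sets $U\subsetneq V$.}
\end{equation}

Fix any partial order $\unlhd$ on $A$. Following~\cite{bs}, call a nonempty
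$D\subseteq A$ \emph{bounded below} (BB) if each $d\in D$ has an atom $a$ with
\begin{equation}\label{bb}
a\lhd d\quad\text{and}\quad a<\bigvee D.
\end{equation}
A set of atoms with no BB subset is \emph{NBB}, and is an \emph{NBB base} of
its join.

\begin{thm}[Blass and Sagan {\cite[Theorem 1.1]{bs}}]\label{nbb}
For every finite lattice $L$, every partial order $\unlhd$ on its atoms, and
every $x\in L$,
$$
\mu(x)=\sum_{B\text{ an NBB base of }x}(-1)^{|B|}.
$$
\end{thm}

\begin{proof}
Call the right side $\nu(x)$. Sum $(-1)^{|B|+|\cF|}$ over all pairs
$(B,\cF)$, where $B\subseteq A(x)$ and $\cF$ is a family of BB subsets
of~$B$.

For fixed $B$, the sum over $\cF$ vanishes by~\eqref{bin} unless $B$ is NBB.
So the total is $\sum_{y\le x}\nu(y)$.

For fixed $\cF$, the sum over $B$ vanishes by~\eqref{bin} unless
$\bigcup\cF=A(x)$. In that event~\eqref{bb} gives every element of $A(x)$ a
$\lhd$-smaller element of $A(x)$, so $A(x)$ and $\cF$ are empty. So the total
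is $\delta_{\zh x}$, and $\nu=\mu$ by~\eqref{mu}.
\end{proof}

As an illustration, let $L$ consist of $\zh$, $\oh$ and three atoms $a,b,c$,
with $a\lhd b$ and $a\lhd c$. The only BB set is $\{b,c\}$. For $x=\oh$ there
are eight pairs with $\cF$ empty and two with $\cF=\{\{b,c\}\}$. Neither
family covers $a$, and each of the two groups sums to zero. If the pairs are
grouped by $B$ instead, those with $B\supseteq\{b,c\}$ cancel. What remains is
$1-3+2$, the sum of the M\"obius values of $L$.

Both ingredients of the proof have been used before. The last step is the
observation of Blass and Sagan that a $\unlhd$-minimal element of $A(x)$
belongs to no BB subset of $A(x)$. Summing over families of forbidden sets is
the device in the first proof of~\cite[Theorem 1]{dt}. Putting the two
together removes the remaining steps of each argument. Compared
with~\cite{bs}, there is no involution to construct and no case analysis to
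show that it is well defined. Compared with~\cite{dt}, there is no appeal to
the Crosscut Theorem, no linear extension of $\unlhd$, and no passage from BB
sets to circuits. (Dohmen and Trinks do obtain more, since they treat
arbitrary crosscuts.) Our proof is shorter than either, but the gain
over~\cite{bs} is one of economy only. The involution argument can itself be
condensed to a few lines, and we do not claim to have found a simpler
underlying reason for the theorem.

\section{Left-modular lattices}\label{lm}

We turn to the factorization theorem. Blass and Sagan deduce it from
Theorem~\ref{nbb}, two lemmas, and a classification of the NBB sets. Liu and
Sagan~\cite{ls} give two inductive proofs resting on Crapo's Complementation
Theorem, and Hallam~\cite{hal} gives one using quotients of products of rooted
trees. We need none of this machinery.

An element $w$ is \emph{left-modular} if
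$(y\vee w)\wedge z=y\vee(w\wedge z)$ whenever $y\le z$. Throughout this
section we assume that $L$ has a maximal chain
$$
\zh=x_0<x_1<\dots<x_n=\oh
$$
of left-modular elements. The atoms in $A_i=A(x_i)\setminus A(x_{i-1})$ are
said to have \emph{level} $i$. Let $\rho(x)$ count the levels that meet
$A(x)$, and put
$$
\chi(L,t)=\sum_{x\in L}\mu(x)\,t^{n-\rho(x)}.
$$
A \emph{transversal} is a set of atoms, possibly empty, whose levels are
distinct. The \emph{level condition} says that an atom of level $j$ is never
below the join of a transversal all of whose levels exceed $j$. When it
holds, $L$ is an \emph{LL lattice}.

Left-modularity enters only through the next statement, which is the common
core of Lemmas 6.2 and 6.4 of~\cite{bs}.

\begin{lem}\label{key}
If $y\le z$ and no atom below $z$ has level less than $j$, then
$(y\vee x_{j-1})\wedge z=y$.
\end{lem}

\begin{proof}
No atom lies below $x_{j-1}\wedge z$, so the left side equals $y\vee\zh$.
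\end{proof}

\begin{thm}[Blass and Sagan {\cite[Theorem 6.5]{bs}}]\label{ll}
An LL lattice has $\chi(L,t)=\prod_{i=1}^n(t-|A_i|)$.
\end{thm}

\begin{proof}
Given $z>\zh$, take $y\in A(z)$ of least level, say $j$. Since the chain is
maximal, $y\vee x_{j-1}=x_j$. The lemma gives $x_j\wedge z=y$, so $y$ is the
only atom of level $j$ below $z$. With $T$ running over transversals, it
follows that for all $z\in L$
$$
\sum_{T\subseteq A(z)}(-1)^{|T|}
=\prod_{i=1}^n\bigl(1-|A_i\cap A(z)|\bigr)=\delta_{\zh z}.
$$
By~\eqref{mu} we have $\mu(x)=\sum_{\bigvee T=x}(-1)^{|T|}$, and therefore
\begin{equation}\label{two}
\chi(L,t)-\prod_{i=1}^n(t-|A_i|)
=\sum_T(-1)^{|T|}\bigl(t^{n-\rho(\bigvee T)}-t^{n-|T|}\bigr).
\end{equation}

It remains to see that $\rho(\bigvee T)=|T|$. Otherwise some atom
$a\le\bigvee T$ has a level $j$ that $T$ misses. Let $y$ be the join of the
members of $T$ of level greater than $j$, and let $z=y\vee a$. By the level
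condition, no atom below $z$ has level less than $j$. The other members of $T$
are below $x_{j-1}$, so the lemma gives
$a\le(y\vee x_{j-1})\wedge z=y$. This violates the level condition.
\end{proof}

The product used in the first paragraph is taken from Hallam and
Sagan~\cite{hs}, who relate it to Terao's nice partitions~\cite{ter}. The
second paragraph is the argument of~\cite[Lemma 6.4]{bs}. The simplification
consists in noticing that these two steps are the whole proof, and that one
lemma serves for both.

Since~\eqref{two} was derived without the level condition, it also yields a
converse. Other criteria equivalent to factorization appear
in~\cite{hal,hs}.

\begin{prop}\label{conv}
If $L$ has a left-modular maximal chain for which
$\chi(L,t)=\prod_{i=1}^n(t-|A_i|)$, then the chain satisfies the level
condition.
\end{prop}

\begin{proof}
Every transversal has $\rho(\bigvee T)\ge|T|$. Call $T$ bad if the inequality
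is strict, so that only bad transversals contribute to~\eqref{two}. If the
level condition fails then there is a bad transversal. Let $k$ be the least
size of one. Then all bad $T$ have $\rho(\bigvee T)>k$, so the coefficient of
$t^{n-k}$ in~\eqref{two} is $(-1)^{k+1}$ times the number of bad transversals
of size $k$. This is not zero.
\end{proof}

\section{Other forbidden families}\label{ff}

Let $\cD$ be any family of nonempty sets of atoms. Define
$\nu_{\cD}(x)=\sum_B(-1)^{|B|}$, summed over those $B\subseteq A$ which have
join $x$ and include no member of $\cD$. The double count of
Section~\ref{cov} did not use~\eqref{bb} until its last step. Stopping just
short of that step, we get
\begin{equation}\label{gen}
\sum_{y\le x}\nu_{\cD}(y)
=(-1)^{|A(x)|}\sum_{\substack{\cF\subseteq\cD\\ \bigcup\cF=A(x)}}(-1)^{|\cF|}.
\end{equation}
Dohmen and Trinks~\cite{dt} showed that Theorem~\ref{nbb} survives if only
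some of the BB sets are forbidden. Equation~\eqref{gen} identifies all the
families with this property.

\begin{thm}\label{all}
The following are equivalent.
\begin{enumerate}
\item[(a)] No set $A(x)$ with $x>\zh$ is a union of members of $\cD$.
\item[(b)] We have $\nu_{\cE}=\mu$ for every $\cE\subseteq\cD$.
\end{enumerate}
\end{thm}

\begin{proof}
If (a) holds, then the right side of~\eqref{gen}, with $\cE$ in place of
$\cD$, is $\delta_{\zh x}$. This gives (b). If (a) fails at $x$, take an
inclusion-minimal $\cE\subseteq\cD$ with union $A(x)$. For this family the
right side of~\eqref{gen} has exactly one term, so
$\sum_{y\le x}\nu_{\cE}(y)\ne0$ and $\nu_{\cE}\ne\mu$.
\end{proof}

This contains the most general formula in~\cite{bs}. For each $x>\zh$ choose
a nonempty $M(x)\subseteq A(x)$. Let $S(B)$ be what is left of $B$ after
removing $M(x)$ for every $x>\zh$ with $B\subseteq A(x)$. Call $B$
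\emph{coreless} if some iterate $S^k(B)$ is empty.

\begin{cor}[Blass and Sagan {\cite[Theorem 8.1]{bs}}]
We have $\mu(x)=\sum_B(-1)^{|B|}$, summed over the coreless sets with
join~$x$.
\end{cor}

\begin{proof}
Let $\cD$ consist of the nonempty sets fixed by $S$. The map $S$ preserves
inclusion and $S(B)\subseteq B$, so the iterates of $B$ stabilize at the
largest fixed subset of $B$. Hence $B$ is coreless exactly when it includes no
member of $\cD$. Members of $\cD$ inside $A(x)$ miss $M(x)$, so
Theorem~\ref{all} applies.
\end{proof}

Conversely, given any $\cD$ satisfying (a), we can let $M(x)$ be the part of
$A(x)$ not covered by the members of $\cD$ inside it. Every member of $\cD$ is
then fixed by $S$. So the construction of Blass and Sagan already produces
all the maximal families satisfying (b).

\section{Comments and Questions}

\hspace{\parindent}(1) Some cancellation is unavoidable in a proof of
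Theorem~\ref{nbb}. Take the face poset of a finite simplicial complex $K$
having at least one vertex, with the empty face included. Adjoin a new atom
$a$ and a top element, and let $\unlhd$ put $a$ below each vertex. The NBB
sets of this lattice are the faces of the cone over $K$ with apex $a$. Summed
over $x$, the theorem then says that this cone has reduced Euler
characteristic zero. The proofs in~\cite{bs} and in Section~\ref{cov} use
little more than that, so there seems to be little room for further
simplification.

\medskip

(2) Give each BB set $D$ an indeterminate $q_D$, and replace $(-1)^{|\cF|}$ in
the double count by $\prod_{D\in\cF}(q_D-1)$. The same argument gives
$$
\mu(x)=\sum_{\substack{B\subseteq A\\ \bigvee B=x}}(-1)^{|B|}
\prod_{\substack{D\subseteq B\\ D\text{ is BB}}}q_D.
$$
Setting every $q_D=0$ gives Theorem~\ref{nbb}, while setting every $q_D=1$
gives the Crosscut Theorem for the atoms. Weighted formulas of this kind for
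graphs and matroids are due to Grinberg~\cite{gri}.

\medskip

(3) Blass and Sagan call $\unlhd$ \emph{perfect} when, for each $x$, the sum
in Theorem~\ref{nbb} has exactly $|\mu(x)|$ terms. The same definition makes
sense for the families of Theorem~\ref{all}. Which lattices admit a perfect
family?

\end{document}
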